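\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\mer}{\mathcal R_{\mathrm{mer}}}
\newcommand{\ii}{\sqrt{-1}\,}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Hypercomplex structures on Hopf manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Hopf manifold which carries a hypercomplex structure
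is linear, answering a question of Ornea and Verbitsky. On a
non-resonant Hopf manifold, every hypercomplex structure is shown to
come from $\HH^n\setminus 0$. In the resonant case we give non-flat
examples for all $n\geq 2$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Hypercomplex manifolds and Hopf manifolds}

A {\bf hypercomplex structure} on a manifold is a triple of integrable
complex structures $I,J,K$ with $IJ=-JI=K$. By Obata's theorem
(\cite{Ob}), integrability of such a triple amounts to the existence of
a torsion-free connection $\nabla$ for which $I,J,K$ are parallel.
There is only one such $\nabla$, the {\bf Obata connection}. We call a
hypercomplex structure {\bf flat} if $\nabla$ is flat.

Put $W=\C^N\setminus 0$, $N\geq 2$. A {\bf Hopf manifold} is a compact
complex manifold $W/\Gamma$ with universal covering $W$. By Hartogs'
theorem, $\Gamma$ acts on $\C^N$ fixing $0$. An automorphism $\gamma$
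of $\C^N$ fixing $0$ is a {\bf contraction} if all its forward orbits
tend to $0$ and the eigenvalues $\lambda_1,\dots,\lambda_N$ of
$d\gamma_0$ satisfy $|\lambda_i|<1$. We refer to these as the
eigenvalues of $\gamma$. The group $\Gamma$ always has a subgroup of
finite index generated by a contraction (Kodaira for $N=2$, Hasegawa
\cite{Has} in general).

\begin{definition}
A Hopf manifold $W/\Gamma$ is {\bf linear} if $\Gamma$ is conjugate in
$\operatorname{Aut}(\C^N)$ to a subgroup of $GL(N,\C)$. It is
{\bf non-resonant} if $\Gamma$ contains a contraction whose eigenvalues
satisfy no relation
$\lambda_i=\lambda_1^{a_1}\cdots\lambda_N^{a_N}$ with
$a_j\in\Z_{\geq0}$, $\sum a_j\geq 2$.
\end{definition}

The standard hypercomplex Hopf manifolds are the quotients of
$\HH^n\setminus 0$ by subgroups of $GL(n,\HH)$. For $n=1$ there are no
others, by the work of Kato and Boyer (\cite{Kato}, \cite{Bo}). That
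classification rests on the theory of complex surfaces and on
four-dimensional conformal geometry. In higher dimension, small
deformations of hypercomplex structures were studied by Pedersen and
Poon (\cite{PP}). Pipitone Federico and Verbitsky (\cite{PV})
determined all hypercomplex structures on a complex torus. For Hopf
manifolds, Ornea and Verbitsky raise the following problem
(\cite[\S 47.9]{OV}).

\begin{question}\label{q}
Is a Hopf manifold which admits a hypercomplex structure necessarily
linear?
\end{question}

They observe that the answer is positive when the Obata connection is
flat, by \cite[Theorem 27.37]{OV}. We show that it is positive in
general.

\begin{theorem}\label{main}
Let $(H,I,J,K)$ be a hypercomplex manifold such that $(H,I)$ is a Hopf
manifold. Then $(H,I)$ is linear.
\end{theorem}

\begin{proof}
See Section \ref{s:lin}, which uses Sections \ref{s:lap} and
\ref{s:ring}.
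\end{proof}

Our second result extends the theorem of Kato and Boyer to non-resonant
Hopf manifolds of any dimension.

\begin{theorem}\label{flat}
Suppose in addition that $(H,I)$ is non-resonant. Then $(H,I,J,K)$ is
isomorphic to $(\HH^n\setminus0)/\Gamma$ with
$\Gamma\subset GL(n,\HH)$. In particular, it is flat.
\end{theorem}

With resonances present, flatness can fail. Thus Theorem \ref{main}
cannot be obtained by proving that the Obata connection is flat.

\begin{theorem}\label{example}
Let $n\geq2$ and $0<c<1$. The Hopf manifold of complex dimension $2n$
defined by $\operatorname{diag}(c,c,c^3,c^3,c,\dots,c)$ admits a
non-flat hypercomplex structure.
\end{theorem}

Theorems \ref{flat} and \ref{example} are proved in Section
\ref{s:flat}.

\begin{remark}
We do not classify the hypercomplex structures in the resonant case.
In particular, we do not know whether they always extend from $W$ to
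$\C^N$.
\end{remark}

\subsection{The twistor family of a Hopf manifold}

In Sections \ref{s:lap}--\ref{s:fib} we fix a hypercomplex structure
$(I,J,K)$ on $W$, with $I$ standard, and a contraction $\gamma$ which
preserves it. We write $M=W/\langle\gamma\rangle$ and $N=2n$.

Let us recall the twistor construction (\cite{Sa}, \cite{PP}). The
structures $aI+bJ+cK$, $a^2+b^2+c^2=1$, form a family $I_t$,
$t\in\PP^1$, with $I_0=I$ and $I_{-1/\bar t}=-I_t$. The manifolds
\[
 \tilde Z=W\times\PP^1,\qquad Z=M\times\PP^1
\]
are complex, and their projections to $\PP^1$ are holomorphic, with
fibres $W_t=(W,I_t)$ and $M_t=(M,I_t)$. The involution
$\sigma(x,t)=(x,-1/\bar t)$ is antiholomorphic. Each {\bf twistor line}
$\ell_x:t\mapsto(x,t)$ is a holomorphic section. Along $\ell_x$ the
vertical tangent bundle is $\cO(1)^N$, and its holomorphic sections are
the maps $t\mapsto X^{1,0}_t$, where $X\in T_xW\otimes\C$ and
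$X^{1,0}_t$ is the $(1,0)$-part of $X$ for $I_t$. The involution
$\sigma$ acts on these sections by $X\mapsto\bar X$.

A vertical holomorphic vector field on $\tilde Z$ is called {\bf real}
if it commutes with the operation
$f\mapsto f^\sigma:=\overline{f\circ\sigma}$ on local holomorphic
functions. Restricting to twistor lines, we get the following.

\begin{claim}\label{real}
A real vertical holomorphic vector field on $\tilde Z$ equals
$X^{1,0}_t$ for a real vector field $X$ on $W$ which does not depend on
$t$. \qed
\end{claim}

The argument has three steps. First, the eigenvalues of the contraction
are constant for $t$ near $0$. The reason is that the holomorphic
functions of all the structures $I_t$ solve one elliptic equation
(Section \ref{s:lap}). Second, the generalized eigenfunctions of
$\gamma$ form a bundle of algebras over the whole of $\PP^1$, and its
derivations are vector fields on $\tilde Z$ (Section \ref{s:ring}).
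Third, the logarithm of the unipotent part of $\gamma$ is such a
derivation. The corresponding field has a zero in $W$ at which it looks
exactly as it does at the origin, and twistor lines linearize it there
(Section \ref{s:lin}). This gives Theorem \ref{main}.

For Theorem \ref{flat} we also have to show that no fibre of the
twistor family degenerates.

\begin{theorem}\label{fibres}
For every $t\in\PP^1$ there is a biholomorphism $W_t\cong W$ which
takes $\gamma$ to a contraction with eigenvalues
$\lambda_1,\dots,\lambda_N$.
\end{theorem}

\begin{proof}
See Section \ref{s:fib}.
\end{proof}

\section{The Obata Laplacian and the eigenvalues of the contraction}
\label{s:lap}

We use two known facts about a contraction $\gamma$ (see \cite{Hae};
for the first one also \cite{IO}).

\begin{theorem}\label{known}
\begin{enumerate}
\item[(i)] (Poincar\'e--Dulac) There are global coordinates
$z_1,\dots,z_N$ on $\C^N$ in which $\gamma$ is polynomial, the
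semisimple part of $d\gamma_0$ is
$S=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$, and $\gamma$
commutes with $S$.
\item[(ii)] (Haefliger) Any deformation of $W/\langle\gamma\rangle$
over a disc is isomorphic, near the centre, to a family
$W/\langle\gamma_t\rangle$, where the contractions $\gamma_t$ depend
holomorphically on $t$ and $\gamma_0=\gamma$. \qed
\end{enumerate}
\end{theorem}

Fix coordinates as in (i). For $\lambda\in\C^*$, let $P_\lambda$ be the
span of the monomials $z^a$ with
$\lambda_1^{a_1}\cdots\lambda_N^{a_N}=\lambda$. This space is
finite-dimensional and $\gamma^*$-invariant, and $\gamma^*-\lambda$ is
nilpotent on it. A holomorphic function on $W$ extends to $\C^N$ and
has a Taylor series in $\prod_\lambda P_\lambda$. Therefore
\begin{equation}\label{eigen}
 P_\lambda=\{f\in\cO(W)\ :\ (\gamma^*-\lambda)^kf=0\}
 \qquad\text{for all }k>\dim P_\lambda .
\end{equation}

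Fix also a smooth function $\tau:W\to\R$ with
$\tau\circ\gamma=\tau+1$. It is proper, because $M$ is compact.

Average a Riemannian metric on $M$ over the unit quaternions. This
gives a metric $g$ which is Hermitian for all $I_t$. On functions on
$M$ or $W$, consider the elliptic operator
$\Delta f=\operatorname{tr}_g\nabla df$. The next lemma is a traced
form of the relation between K\"ahler potentials and HKT potentials in
\cite[\S3]{V}.

\begin{lemma}\label{harm}
If $f$ is holomorphic on $W_t$ for some $t$, then $\Delta f=0$.
\end{lemma}

\begin{proof}
The form $B=\nabla df$ is symmetric, since $\nabla$ has no torsion.
Since $\nabla I_t=0$, we have $B(X,I_tY)=\ii B(X,Y)$. Hence
$B(I_tX,I_tX)=-B(X,X)$. As $I_t$ is orthogonal, $B$ has zero trace.
\end{proof}

\begin{lemma}\label{count}
There are at most countably many $\lambda\in\C^*$ for which the
equations $\Delta f=0$, $\gamma^*f=\lambda f$ have a non-zero solution
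on $W$.
\end{lemma}

\begin{proof}
For $s\in\C$, the operator $\Delta_s=e^{-s\tau}\Delta e^{s\tau}$
descends to $M$. Its kernel is identified with the space of solutions
for $\lambda=e^s$. The $\Delta_s$ have the principal symbol of the
Riemannian Laplacian, so they form a holomorphic family of Fredholm
operators of index $0$ between Sobolev spaces.

A solution for $\lambda=-1$ descends to the compact manifold
$W/\langle\gamma^2\rangle$. By the strong maximum principle its real
and imaginary parts are constant, so it is zero. Thus $\Delta_s$ is
invertible for $s=\pi\ii$. By the analytic Fredholm theorem it is
invertible outside a discrete subset of $\C$.
\end{proof}

\begin{proposition}\label{const}
For $t$ near $0$, the pair $(W_t,\gamma)$ is isomorphic to
$(W,\gamma_t)$, where $\gamma_t$ is a contraction with eigenvalues
$\lambda_1,\dots,\lambda_N$.
\end{proposition}

\begin{proof}
Take $\gamma_t$ from Theorem \ref{known} (ii). If $\lambda$ is an
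eigenvalue of $\gamma_t$, then by \eqref{eigen} there is a non-zero
$f\in\cO(W_t)$ with $\gamma^*f=\lambda f$. By the two lemmas, $\lambda$
lies in a countable set independent of $t$. The characteristic
polynomial of $(d\gamma_t)_0$ is continuous in $t$ and takes countably
many values, so it is constant.
\end{proof}

\section{Eigenfunctions and vector fields on the twistor space}
\label{s:ring}

For $\lambda\in\C^*$ and $k>\dim P_\lambda$, define a sheaf on $\PP^1$
by
\[
 \cR_\lambda(U)=\{f\in\cO_{\tilde Z}(W\times U)\ :\
 (\gamma^*-\lambda)^kf=0\}.
\]
It is the direct image of a flat vector bundle of rank $k$ on $Z$.
By Grauert's theorem it is coherent. It has no torsion, so it is a
vector bundle. A section which vanishes on $W_t$ is divisible in
$\cR_\lambda$ by a local parameter at $t$. Hence restriction identifies
the fibre of $\cR_\lambda$ at any $t$ with a subspace
$R_\lambda(t)\subset\cO(W_t)$.

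By Proposition \ref{const} and \eqref{eigen}, the space of sections of
the flat bundle over $M_t$ has dimension $\dim P_\lambda$ for all $t$
near $0$. Grauert's base change theorem gives
\begin{equation}\label{dim}
 R_\lambda(0)=P_\lambda,\qquad
 \dim R_\lambda(t)=\dim P_\lambda\quad\text{for all }t\in\PP^1 .
\end{equation}
In particular $\cR_\lambda$ does not depend on $k$. So
$\cR=\bigoplus_\lambda\cR_\lambda$ is a sheaf of graded algebras, with
fibres $R(t)=\bigoplus_\lambda R_\lambda(t)\subset\cO(W_t)$. The
operation $f\mapsto f^\sigma$ exchanges $\cR_\lambda$ and
$\cR_{\bar\lambda}$.

Let $\mer$ be the direct sum of the spaces of global meromorphic
sections of the bundles $\cR_\lambda$. It is an algebra over $\C(t)$.
Every element of $R(t)$ is the restriction of an element of $\mer$
regular at $t$.

\begin{definition}
A {\bf system of generators} is a collection of meromorphic sections
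$z_i$ of $\cR_{\lambda_i}$, $i=1,\dots,N$, such that $\mer$ is the
polynomial ring $\C(t)[z_1,\dots,z_N]$.
\end{definition}

Such systems exist. Indeed, extend the coordinates $z_i\in R(0)$ to
meromorphic sections regular at $0$. By \eqref{dim}, their monomials
give a frame of each $\cR_\lambda$ near $0$.

\begin{lemma}\label{jac}
For any system of generators, the divisor of the relative form
$\Theta=dz_1\wedge\dots\wedge dz_N$ on $\tilde Z$ is supported on
finitely many fibres.
\end{lemma}

\begin{proof}
The Jacobian of an automorphism of a polynomial ring over $\C(t)$ lies
in $\C(t)^*$. So it suffices to treat the system just constructed, and
$\gamma^*\Theta$ is a $\C(t)^*$-multiple of $\Theta$. The union of the
components of the divisor which are not fibres is therefore
$\gamma$-invariant. It descends to a closed analytic subset of $Z$
disjoint from $M_0$. By the proper mapping theorem its image in $\PP^1$
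is finite, so there are no such components. Finally, a locally finite
union of fibres is finite.
\end{proof}

So far nothing is known about the exceptional fibres, except for
\eqref{dim}. The next proposition combines Siegel's Schwarz lemma
argument (\cite{Sie}) with a determinant estimate for $\gamma^*$. The
idea of treating $\gamma^*$ as a compact operator on holomorphic
functions is used by Ornea and Verbitsky (\cite{OV}).

\begin{proposition}\label{rank}
For every $t\in\PP^1$, the differentials of the functions in $R(t)$
span the holomorphic cotangent space on a dense open subset of $W_t$.
\end{proposition}

\begin{proof}
Let $r\geq1$ be the maximal dimension of the span of these
differentials. It is attained on a dense open set. Near a point of this
set, all functions in $R(t)$ depend only on $r$ suitable local
coordinates.

For large $T$, put
\[
 E=\bigoplus_{e^{-T}\leq|\lambda|<1}R_\lambda(t),\qquad d=\dim E .
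\]
By \eqref{dim}, $c_1T^N\leq d\leq c_2T^N$ with $c_1,c_2>0$ independent
of $T$. The powers of $\gamma^*$ tend to zero on $E$, so each $f\in E$
tends to zero as $\tau\to+\infty$. Thus $\|f\|=\sup_{\tau\geq0}|f|$ is
a norm on $E$, and by the maximum principle
\[
 \|\gamma^*f\|=\sup_{\tau\geq1}|f|=\max_{\tau=1}|f|\leq\|f\| .
\]

Choose $l$ coordinate balls in $\{\tau>0\}$, centred at points of
maximal rank, such that the concentric balls of half the radius cover
the compact set $\{\tau=1\}$. This choice is independent of $T$. Put
$k=\lfloor(d/2l)^{1/r}\rfloor$, and let $E'\subset E$ consist of the
functions which vanish to order at least $k$ at all the centres. The
codimension of $E'$ is at most $lk^r\leq d/2$. By the Schwarz lemma,
$\|\gamma^*f\|\leq2^{-k}\|f\|$ for $f\in E'$.

By John's ellipsoid theorem, $E$ has a Hermitian norm $\|\cdot\|_2$
with $\|f\|_2\leq\|f\|\leq d\|f\|_2$. Complete an orthonormal basis of
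$E'$ to one of $E$, and apply Hadamard's inequality. Since the
eigenvalues of $\gamma^*$ on $E$ have modulus at least $e^{-T}$, we get
\[
 e^{-Td}\leq|\det(\gamma^*|_E)|\leq d^{\,d}\,2^{-kd/2}.
\]
Hence $k\log2\leq2T+2\log d=O(T)$, and so $d=O(T^r)$. This forces
$r=N$.
\end{proof}

\begin{proposition}\label{der}
Let $\delta$ be a $\C(t)$-linear derivation of $\mer$.
\begin{enumerate}
\item[(i)] It is induced by a unique meromorphic vertical vector field
$v$ on $\tilde Z$. The poles of $v$ lie on finitely many fibres.
\item[(ii)] The field $v$ is holomorphic along $W_{t_0}$ if and only if
$\delta$ preserves the subalgebra of sections regular at $t_0$.
\item[(iii)] If $v$ is holomorphic and $\delta$ commutes with
$f\mapsto f^\sigma$, then $v$ is real.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{jac}, the only possibility is
$v=\sum\delta(z_i)\,\partial/\partial z_i$, and this field satisfies
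(i). Uniqueness gives (iii).

Let $u\in\C(t)$ be a local parameter at $t_0$. Suppose that $\delta$
preserves regular sections and that $v$ has a pole of order $k>0$ along
$W_{t_0}$. Then $u^kv$ restricts to a non-zero vector field on
$W_{t_0}$ which kills $R(t_0)$. This contradicts Proposition
\ref{rank}. Conversely, a meromorphic section of $\cR_\lambda$ which is
holomorphic along $W_{t_0}$ as a function is regular at $t_0$, because
the fibre of $\cR_\lambda$ injects into $\cO(W_{t_0})$.
\end{proof}

\section{Normal coordinates and linearity}
\label{s:lin}

The following lemma is a twistor version of the construction of
holomorphic normal coordinates (compare \cite{Kap}).

\begin{lemma}\label{normal}
Let $v$ be a real vertical holomorphic vector field on $\tilde Z$ whose
restriction to $W_0$ vanishes at $p$. Then this restriction is linear
in suitable holomorphic coordinates centred at $p$.
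\end{lemma}

\begin{proof}
By Claim \ref{real}, $v$ vanishes on the whole of $\ell_p$. Since
$H^1(\PP^1,\cO(1))=0$, Kodaira's theorem (\cite{Ko}) shows that the
holomorphic sections of $\tilde Z\to\PP^1$ near $\ell_p$ form a complex
manifold with tangent space $H^0(\PP^1,\cO(1)^N)$ at $\ell_p$.
Evaluation at $\infty$ is a submersion. So the sections $s$ with
$s(\infty)=\ell_p(\infty)$ form a germ of a manifold $\mathcal S$. Its
tangent space consists of the sections of $\cO(1)^N$ vanishing at
$\infty$.

Put $u=1/t$, and define
\begin{align*}
 e&:\mathcal S\to W_0, & e(s)&=s(0),\\
 j&:\mathcal S\to T_pW_\infty, &
 j(s)&=\bigl(ds(\partial_u)-d\ell_p(\partial_u)\bigr)\big|_{u=0}.
\end{align*}
A section of $\cO(1)$ vanishing at $\infty$ is determined by its value
at $0$, and also by its derivative at $\infty$. Hence $e$ and $j$ are
local biholomorphisms.

The local flow of $v$ fixes $\ell_p$ pointwise, so it acts on
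$\mathcal S$. The map $e$ intertwines this action with the flow on
$W_0$. The map $j$ intertwines it with the linear action on
$T_pW_\infty$. The required chart is $j\circ e^{-1}$.
\end{proof}

We now prove Theorem \ref{main}. Write $H=W/\Gamma$ and choose a
contraction $\gamma$ generating a subgroup of finite index. Passing to
a power, we may assume that this subgroup is normal. It is then
central, because $\gamma^{-1}$ is not conjugate to a contraction.

Let $\gamma_u$ be the automorphism of the algebra $\cR$ which equals
$\lambda^{-1}\gamma^*$ on $\cR_\lambda$. It is unipotent on each
summand, so $\log\gamma_u$ is a derivation of $\cR$. This derivation
commutes with $f\mapsto f^\sigma$. By Proposition \ref{der} it comes
from a real vertical holomorphic vector field on $\tilde Z$. The
restriction of that field to $W_0$ is
\[
 \nu=\sum_iQ_i\frac{\partial}{\partial z_i},\qquad Q_i\in P_{\lambda_i},
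\]
and $\gamma^*=\lambda e^{\nu}$ on $P_\lambda$.

\begin{claim}
The field $\nu$ is holomorphically linearizable at $0\in\C^N$.
\end{claim}

\begin{proof}
Let $V\subset\C^N$ be the eigenspace of $S$ for an eigenvalue of
smallest modulus. A monomial of degree at least $2$ which involves a
coordinate of $V$ has $S^*$-eigenvalue of still smaller modulus, so it
occurs in no $Q_i$. The linear part of $\nu$ is nilpotent and commutes
with $S$. Hence it kills a vector $p\in V\setminus0$. It follows that
$Q_i(z+p)=Q_i(z)$ for all $i$. Translation by $p$ therefore identifies
the germ of $\nu$ at $0$ with its germ at $p\in W$, and Lemma
\ref{normal} applies there.
\end{proof}

Let $\mathfrak m$ be the maximal ideal of $\cO_{\C^N,0}$. By the claim,
the projection $\mathfrak m\to\mathfrak m/\mathfrak m^2$ has a linear
section $\varphi$ commuting with $\nu$. For $\alpha$ in the
$\lambda$-eigenspace of $S^*$ on $\mathfrak m/\mathfrak m^2$, replace
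$\varphi(\alpha)$ by the $P_\lambda$-component of its Taylor series.
Since $\nu$ preserves each $P_\lambda$, the new $\varphi$ is again a
section commuting with $\nu$. It takes values in polynomials and
commutes with $\gamma^*$.

Now average $h^*\circ\varphi\circ(h^*)^{-1}$ over $h$ in the finite
group $\Gamma/\langle\gamma\rangle$. We obtain a $\Gamma$-equivariant
section with values in entire functions. In other words, we have a
holomorphic map $\Phi:\C^N\to\C^N$ with
\[
 \Phi(0)=0,\qquad d\Phi_0=\mathrm{Id},\qquad
 \Phi\circ h=dh_0\circ\Phi\quad(h\in\Gamma).
\]
It is biholomorphic near $0$, and
$\Phi=(d\gamma_0)^{-k}\circ\Phi\circ\gamma^k$ for all $k$. As $\gamma$
and $d\gamma_0$ are contractions, $\Phi$ is bijective. It conjugates
$\Gamma$ into $GL(N,\C)$, and Theorem \ref{main} is proved. \qed

\section{The exceptional fibres of the twistor family}
\label{s:fib}

We prove Theorem \ref{fibres} in the following more precise form.

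\begin{proposition}\label{precise}
For every $t_0\in\PP^1$ there is a system of generators, regular at
$t_0$, such that $(z_1,\dots,z_N)$ maps $W_{t_0}$ biholomorphically
onto $\C^N\setminus0$.
\end{proposition}

In the proof we use Siu's theorem (\cite{Siu}): if all fibres of a
proper holomorphic submersion over a disc, except possibly the central
one, are isomorphic to $\PP^k$, then so is the central one. Limits of
vector fields, which are our main tool, are also used in \cite{Siu}.

\subsection{A $\C^*$-action}

The group $G\subset\C^*$ generated by the $\lambda_i$ is stable under
conjugation, because $\sigma$ exchanges $\cR_\lambda$ and
$\cR_{\bar\lambda}$. Approximate $-\log|\cdot|$ by a homomorphism
$G\to\mathbb Q$, clear denominators, and symmetrize. We get a
homomorphism $w:G\to\Z$ with
\[
 w(\bar\lambda)=w(\lambda),\qquad w_i:=w(\lambda_i)>0 .
\]
We say that the sections of $\cR_\lambda$ have {\bf weight}
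$w(\lambda)$, and put $m=\max w_i$.

Multiplication by the weight is a derivation of $\cR$. By Proposition
\ref{der} it defines a real vertical holomorphic vector field $\xi$.
This field is $\gamma$-invariant, hence complete, and on $W_0$ it
equals $\sum w_iz_i\,\partial/\partial z_i$. Its flow at time $2\pi\ii$
fixes $W_0$ pointwise and preserves the functions $t,z_1,\dots,z_N$,
which are local coordinates along $W_0$. So this map is the identity,
and $\xi$ generates an action of $\C^*$ on $\tilde Z$.

By Claim \ref{real}, the action of $\R_{>0}$ on $W_t=W$ does not depend
on $t$. Take a positive smooth function on $W$ which is homogeneous of
degree $1$ for this action, and average it over the unit circle. This
gives a proper smooth function
\[
 \rho:\tilde Z\to\R_{>0},\qquad \rho(a\cdot x)=|a|\rho(x)
 \quad(a\in\C^*).
\]
Thus $\C^*$ acts properly, with compact quotient, and all stabilizers
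lie in the unit circle. A circle-invariant Ehresmann connection on
$Z\to\PP^1$ shows that all $W_t$ are circle-equivariantly diffeomorphic
to $W_0$. In particular,
\begin{equation}\label{stab}
 \text{every stabilizer is a group $\mu_e$ of $e$-th roots of unity,
 with }e\leq m .
\end{equation}

\begin{lemma}\label{good}
Suppose that a system of generators is regular at $t$, and that
$\Theta$ is not identically zero on $W_t$. Then $z=(z_1,\dots,z_N)$
maps $W_t$ biholomorphically onto $\C^N\setminus0$.
\end{lemma}

\begin{proof}
By Lemma \ref{jac}, $z:W_t\to\C^N$ is a local biholomorphism. It is
equivariant for the action of $\C^*$ on $\C^N$ with weights $w_i$. The
set $z^{-1}(0)$ is discrete and invariant, hence empty by \eqref{stab}.
Dividing by $\R_{>0}$, we get a local diffeomorphism between two
spheres of dimension $2N-1\geq3$. It is a diffeomorphism, and hence so
is $z$.
\end{proof}

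For a fixed system of generators, this lemma applies to all but
finitely many $t$.

Let $F\subset\tilde Z$ be the fixed locus of $\mu_m$. It is a complex
submanifold, and a differentiable fibre bundle over $\PP^1$. Its fibre
$F_0$ is $\C^q\setminus0$, where $q$ is the number of indices $i$ with
$w_i=m$. Since $F$ is connected, $\mu_m$ acts on the vertical tangent
space at every point of $F$ with weights $w_1,\dots,w_N$ modulo $m$.

\begin{lemma}\label{fixed}
Each fibre $F_t$ is biholomorphic to $\C^q\setminus0$, with
$a\in\C^*$ acting as multiplication by $a^m$.
\end{lemma}

\begin{proof}
The group $\C^*/\mu_m$ acts freely and properly on $F$, so
$F/\C^*\to\PP^1$ is a proper holomorphic submersion. By Lemma
\ref{good}, the assertion holds for all but finitely many $t$. By Siu's
theorem, $F_t/\C^*\cong\PP^{q-1}$ for all $t$. The line bundle $L$
associated with the principal bundle $F_t\to F_t/\C^*$ satisfies
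$q\,c_1(L)=-c_1(F_t/\C^*)$ for general $t$, hence for all $t$. So $L$
is the tautological bundle.
\end{proof}

\subsection{A vector field of weight $-m$}

Fix $t_0$, and write $Y=W_{t_0}$, $R=R(t_0)$. We grade $R$ by weight.
Take a system of generators and an index $i$ with $w_i=m$. Multiply
$\partial/\partial z_i$ by the power of a local parameter which makes
it holomorphic along $Y$ and not identically zero on $Y$. Let $D$ be
its restriction to $Y$. By Proposition \ref{der}, $D$ preserves $R$. It
lowers the weight by $m$, so it is locally nilpotent on $R$. As a
vector field, it satisfies $a_*D=a^mD$ for $a\in\C^*$.

By Proposition \ref{rank}, $D$ is non-zero on $R$. So there is a
homogeneous $h\in R$ with $Dh\neq0$ and $D^2h=0$. For each $f\in R$,
the finite sum $\sum_k(-h/Dh)^kD^kf/k!$ is killed by $D$. By induction
on the order of nilpotency, this gives
\[
 R\subset(\ker D)[(Dh)^{-1},h].
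\]
Proposition \ref{rank} now provides homogeneous
$f_1,\dots,f_{N-1}\in R$, killed by $D$, such that
\[
 df_1\wedge\dots\wedge df_{N-1}\wedge dh\not\equiv0 .
\]
The $f_i$ are not constant, so their weights are positive. Replacing
them by powers, we make their weights equal. Let $U\subset Y$ be the
non-empty open set on which this form, $f_1$ and $Dh$ are all non-zero.

\begin{lemma}\label{curve}
For $x\in U$, the integral curve $x(s)$ of $D$ with $x(0)=x$ is defined
for all $s\in\C$. The map
\[
 c_x:\C^*\to Y,\qquad c_x(b)=b\cdot x(b^{-m}),
\]
extends holomorphically to $b=0$, and $c_x(0)\in F_{t_0}$.
\end{lemma}

\begin{proof}
A function $f\in R$ of weight $k$ satisfies $|f|\leq C\rho^k$. Along
the curve, $f_1$ is a non-zero constant, so $\rho$ is bounded below by
a positive number. The function $D(\rho^m)$ is $\R_{>0}$-invariant,
hence bounded. Integrating along rays in $\C$, we get
\begin{equation}\label{growth}
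 \rho(x(s))^m\leq C(1+|s|).
\end{equation}
Since $\rho$ is proper, the curve is defined for all $s$. From
$h(x(s))=h(x)+s\,Dh(x)$ we see that $\rho(x(s))\to\infty$ as
$s\to\infty$.

Next we show that the image of $x(s)$ in the compact Hausdorff space
$Y/\C^*$ has a limit. The analytic set
\[
 \{y\in Y\ :\ f_i(y)f_1(x)=f_i(x)f_1(y),\ \ 2\leq i\leq N-1\}
\]
is $\C^*$-invariant and contains the curve. Near $x$ it is a smooth
surface. Its irreducible component $\Sigma$ through $x$ is also
invariant and contains the curve. The set $\Sigma\cap\{f_1=0\}$ is
analytic, invariant, and of dimension at most $1$. Its components are
orbits, and each of them meets the compact set $\{\rho=1\}$, so there
are finitely many. Since $f_1(x(s))$ is constant while
$\rho(x(s))\to\infty$, every cluster point of $x(s)$ in $Y/\C^*$ is one
of these orbits. The cluster set is connected, so it is a single orbit
$\C^*\cdot y$.

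Let $\mu_e$ be the stabilizer of $y$. Choose a small $\mu_e$-invariant
ball $B$ of dimension $N-1$ through $y$, transverse to the orbit. As
the action is proper, $\C^*\times B\to Y$ is a Galois covering, with
group $\mu_e$, of an invariant neighbourhood of the orbit. Hence on a
small punctured disc we can write
\[
 x(b^{-e})=\alpha(b)\cdot\beta(b),
\]
with $\alpha(b)\in\C^*$ and $\beta(b)\in B$ holomorphic, and
$\beta(b)\to y$ as $b\to0$. Then $|\alpha(b)|\to\infty$, so $\alpha$
has a pole at $0$. By \eqref{growth} the order of the pole is at most
$e/m$, and by \eqref{stab} we have $e/m\leq1$. Therefore $e=m$ and the
pole is simple. So $c_x(b)=(b\,\alpha(b))\cdot\beta(b)$ extends to $0$,
with value in $\C^*\cdot y\subset F_{t_0}$.
\end{proof}

\begin{lemma}\label{poly}
The graded algebra $R$ is a polynomial ring in $N$ variables.
\end{lemma}

\begin{proof}
Put $\eta=\xi-mD$. From the definition of $c_x$ and the identity
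$b_*D=b^mD$, we obtain
\begin{equation}\label{flow}
 b\,c_x'(b)=\eta(c_x(b)),\qquad
 c_x(\zeta b)=\zeta\cdot c_x(b)\quad(\zeta\in\mu_m).
\end{equation}
In particular $\eta$ vanishes at $c_x(0)$. The field $D$ is
$\mu_m$-invariant, hence tangent to $F_{t_0}$. In the coordinates of
Lemma \ref{fixed}, the coefficients of $D|_{F_{t_0}}$ are
$\C^*$-invariant, hence constant, while $\xi$ is $m$ times the Euler
field. So $\eta$ has at most one zero on $F_{t_0}$, and the point
$p=c_x(0)$ does not depend on $x\in U$.

For each $b\neq0$, the map $x\mapsto c_x(b)$ is a local biholomorphism
on $U$. The points $c_x(b)$ with $b\neq0$ thus fill an open set whose
closure contains $p$. By \eqref{flow}, on this set the flow of $\eta$
at time $2\pi\ii/m$ agrees with the action of
$e^{2\pi\ii/m}\in\mu_m$. By the identity theorem the same holds near
$p$. So the flow of $\eta$ in imaginary time is a local circle action
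fixing $p$. Linearizing it by averaging, we find coordinates
$y_1,\dots,y_N$ centred at $p$ such that
\[
 \eta=\sum a_iy_i\frac{\partial}{\partial y_i},\qquad
 a_i\in\Z,\quad a_i\equiv w_i\pmod m .
\]

Suppose that $a_i\leq0$ for some $i$. For small $b$, the function
$y_i(c_x(b))$ is a constant multiple of $b^{a_i}$ and tends to $0$, so
it vanishes. Then for each $x\in U$ there is an integer $k>0$ with
$c_x(1/k)\in\{y_i=0\}$. This exhibits $U$ as a countable union of sets
of measure zero, which is impossible. Hence all $a_i$ are positive.
Since $1\leq w_i\leq m$, it follows that $a_i\geq w_i$.

The operator $e^{-D}$ is an automorphism of the algebra $R$. If $f$ has
weight $k$, then
\[
 \xi(e^{-D}f)=\sum_j(k-mj)\frac{(-D)^jf}{j!}
 =k\,e^{-D}f+mD(e^{-D}f),
\]
that is, $\eta(e^{-D}f)=k\,e^{-D}f$. Sending $f$ to the Taylor series
of $e^{-D}f$ at $p$, we get an injective homomorphism of graded
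algebras
\[
 R\longrightarrow\C[y_1,\dots,y_N],\qquad\deg y_i=a_i .
\]
By \eqref{dim}, the part of $R$ of weight at most $k$ has dimension
$\#\{j\in\Z_{\geq0}^N:\sum j_iw_i\leq k\}$. Since $a_i\geq w_i$, the
corresponding part of the target is no larger. So the homomorphism is
bijective.
\end{proof}

We can now prove Proposition \ref{precise}. Let $R_+$ be the ideal of
elements of positive weight. By Lemma \ref{poly},
$\dim R_+/R_+^2=N$. Choose $z_1,\dots,z_N$, each in one of the spaces
$R_\lambda(t_0)$, whose classes form a basis of $R_+/R_+^2$. They
generate $R$ freely. Comparing dimensions by \eqref{dim}, in order of
increasing weight, we see that $z_i\in R_{\lambda_i}(t_0)$ after
renumbering.

Extend the $z_i$ to meromorphic sections regular at $t_0$. Their
monomials give a frame of each $\cR_\lambda$ near $t_0$, so they form a
system of generators. By Proposition \ref{rank}, $\Theta$ does not
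vanish identically on $Y$, and Lemma \ref{good} gives Proposition
\ref{precise}.

In these coordinates $\gamma$ is a polynomial map fixing $0$. Its
eigenvalues are those of $\gamma^*$ on $R_+/R_+^2$, namely the
$\lambda_i$. It is a contraction, because $(\gamma^*)^kz_i\to0$. This
proves Theorem \ref{fibres}. \qed

\section{Flat and non-flat hypercomplex structures}
\label{s:flat}

We first prove Theorem \ref{flat}. Let $\gamma\in\Gamma$ be a
contraction without resonances. Then each $P_{\lambda_i}$ consists of
linear functions. Define a vector bundle $\cN$ of rank $N$ on $\PP^1$
by
\[
 \cN^*=\bigoplus_{\lambda\in\{\lambda_1,\dots,\lambda_N\}}\cR_\lambda ,
\]
each eigenvalue being taken once. Evaluation of functions gives a
holomorphic map $\Psi:\tilde Z\to\cN$ over $\PP^1$. The generators in
Proposition \ref{precise} form a basis of $\cN^*_{t_0}$, so $\Psi$ maps
each $W_t$ biholomorphically onto $\cN_t\setminus0$. Its differential
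identifies the vertical tangent bundle along a twistor line with $\cN$.
Hence $\cN\cong\cO(1)^N$.

The $\lambda_i$ are the indecomposable elements of the semigroup
$\{\lambda\neq1:\cR_\lambda\neq0\}$, so their set is stable under
conjugation. Thus $\sigma$ induces a fibrewise antilinear involution of
$\cN$, compatible with $\Psi$. The invariant holomorphic sections of
$\cN$ form a real vector space $V$ of dimension $2N$. If such a section
vanishes at $t$, it vanishes at $-1/\bar t$ too, and so it is zero.
Therefore each evaluation map $\mathrm{ev}_t:V\to\cN_t$ is an
isomorphism of real vector spaces.

Define $\psi:W\to V$ by $\psi(x)=\Psi\circ\ell_x$. For every $t$, the
composition $\mathrm{ev}_t\circ\psi$ is the biholomorphism
$W_t\to\cN_t\setminus0$. So $\psi$ is a diffeomorphism onto
$V\setminus0$ which takes $I,J,K$ to constant complex structures. This
identifies $W$ with $\HH^n\setminus0$. The elements of $\Gamma$
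preserve $I,J,K$ and the Obata connection, so they act by
quaternionic affine maps. They preserve $\HH^n\setminus0$, so they are
linear. Theorem \ref{flat} is proved. \qed

\medskip

It remains to prove Theorem \ref{example}. The example is an instance
of twisting by an abelian instanton (\cite{Jo}, \cite{Sw}), with the
instanton chosen homogeneous. On $\C^{2n}$, consider the frame of
$(1,0)$-forms
\[
 \theta_3=dz_3-z_1\bar z_2\,dz_1,\qquad \theta_i=dz_i\quad(i\neq3).
\]
It identifies each tangent space with $\C^{2n}=\HH^n$. We get an almost
hypercomplex structure, with $I$ standard, whose $(1,0)$-forms for
$I_t$ are spanned by
\[
 \theta_{2j-1}-t\bar\theta_{2j},\qquad\theta_{2j}+t\bar\theta_{2j-1},
 \qquad j=1,\dots,n .
\]
Define a real connection by
\[
 \nabla\theta_3=-z_1\,d\bar z_2\otimes\theta_1,\qquad
 \nabla\theta_4=-\bar z_1\,dz_2\otimes\theta_2,\qquad
 \nabla\theta_i=0\quad(i\neq3,4).
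\]
The alternation of $\nabla\theta_i$ is $d\theta_i$ for each $i$, so
$\nabla$ has no torsion. It preserves every $I_t$, because
\begin{align*}
 \nabla(\theta_3-t\bar\theta_4)
   &=-z_1\,d\bar z_2\otimes(\theta_1-t\bar\theta_2),\\
 \nabla(\theta_4+t\bar\theta_3)
   &=-\bar z_1\,dz_2\otimes(\theta_2+t\bar\theta_1).
\end{align*}
Hence the structure is hypercomplex, and $\nabla$ is its Obata
connection. The curvature of $\nabla$ sends $\theta_3$ to
$-(dz_1\wedge d\bar z_2)\otimes\theta_1$, so it vanishes nowhere.

Finally, the contraction $\operatorname{diag}(c,c,c^3,c^3,c,\dots,c)$
multiplies $\theta_3,\theta_4$ by $c^3$ and the other $\theta_i$ by
$c$. It therefore preserves each $I_t$, and the structure descends to
the Hopf manifold. \qed

\end{document}
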